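# A Commuting Operator and an Explicit Singular System for the Linearized Calderón Problem in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the singular system of the linearized Calderón problem in the unit ball of $\mathbb R^d$, $d\ge2$, for perturbations supported in an interior ball. This answers a question left open by Lionheart in the plane, and it does so for all angular modes and all dimensions. For a one-parameter family of data norms and matching perturbation norms, the normal operator commutes with a second-order elliptic operator. The singular functions then solve Heun equations, their data vectors are eigenvectors of explicit tridiagonal matrices, and the singular values are given by a formula free of cancellation. The family contains the usual Hilbert–Schmidt setting of planar impedance tomography and the Hilbert–Schmidt norm for potentials in dimensions $d\ge3$. In three dimensions the latter leads to Lamé's equation of integer degree, and its radial singular system has a closed form.

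## 1 Introduction

Calderón [3] asked whether boundary measurements determine the conductivity of a body, and he proved injectivity of the linearized problem. The singular system of the linearization describes which perturbations can be recovered at a given noise level. It has been computed numerically since the 1980s; see [12] for the history. On the disk and on the three-dimensional ball, the linearization is triangular in Zernike bases [6, 7].

Diagonalizations were found only recently. Lionheart, Pidcock, and Sebu [13] treated radial perturbations of the disk. Lionheart [12] then treated all angular modes. He gave equal weight to each independent measurement and identified the normal operator with a function of the hyperbolic Laplacian. These results are planar, and they allow the perturbation to reach the boundary.

If the medium is known near the boundary, the normal operator is compact and is no longer invariant under hyperbolic motions. It is stated in [12, Section 1] that no explicit singular system is known in this case. We provide one, in every dimension. Here "explicit" has the same meaning as for prolate spheroidal wave functions: the singular system is obtained from a second-order ordinary differential equation, or equivalently from a tridiagonal matrix, with elementary coefficients.

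The use of a commuting differential operator goes back to Slepian and Pollak [14]. The closest results known to us are one-dimensional. They concern the Hilbert matrix [8], the Hilbert transform between two intervals [10, 11], and Hankel matrices related to elliptic functions [15]. In particular, inversion turns the planar radial block with equal weights into a two-interval Hilbert transform, for which a commuting operator is known [10]. Reading off an eigenvalue from the continuation of the eigenfunction is also an established device for prolate functions [16].

Our contributions are the operator (5), which handles all angular modes, dimensions, and data norms of the family at once, and the resulting singular system in Theorems 3.4 and 3.5. Section 4 specializes them and also covers off-center supports and the whole ball.

## 2 Preliminaries

### 2.1 Notation

Let $d\ge2$ and $\nu:=d/2-1$. We write $B_a$ for the centered ball of radius $a$, $B:=B_1$, and $s_d:=2\pi^{d/2}/\Gamma(d/2)$ for the area of $\partial B$. Functions are real-valued unless stated otherwise. Let $Y_{l,m}$ be an orthonormal basis of $L^2(\partial B)$ of spherical harmonics, $l$ being the degree, and put $H_{l,m}(x):=|x|^lY_{l,m}(x/|x|)$.

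**Definition 2.1.** For $x,y\in B$ we set
$$
k_\alpha(x,y):=\bigl(1-2x\cdot y+|x|^2|y|^2\bigr)^{-\alpha},\qquad
c^\alpha_{l,j}:=\frac{(\alpha)_{l+j}\,(\alpha-\nu)_j}{(\nu+1)_{l+j}\;j!},
$$
where $(\cdot)_j$ is the rising factorial. If $\alpha>\nu$, all $c^\alpha_{l,j}$ are positive.

**Lemma 2.2.** For every $\alpha\in\mathbb C$,
$$
k_\alpha(x,y)=s_d\sum_{l,m}\sum_{j\ge0}c^\alpha_{l,j}\,|x|^{2j}|y|^{2j}H_{l,m}(x)H_{l,m}(y).\tag{1}
$$
The series and its derivatives converge absolutely and uniformly on compact subsets of $B\times B$.

*Proof.* Expand $k_\alpha$ by the generating function of the Gegenbauer polynomials $C_N^\alpha$. Then insert the connection formula [5, §18.18] and the addition theorem,
$$
C_N^\alpha=\sum_{l+2j=N}c^\alpha_{l,j}\,\frac{l+\nu}{\nu}\,C_l^\nu,\qquad
\frac{l+\nu}{\nu}\,C_l^\nu(\xi\cdot\eta)=s_d\sum_mY_{l,m}(\xi)Y_{l,m}(\eta).
$$
For $d=2$, both are understood as limits $\nu\to0$. The convergence holds because the coefficients and the number of harmonics grow polynomially. ∎

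### 2.2 The Linearized Data and Their Norms

Let $q$ be integrable with compact support in $B$, and let $u_f$ be the harmonic extension of $f$. Linearize the Dirichlet-to-Neumann map at the potential $0$ and at the conductivity $1$, respectively. The derivatives in direction $q$ are the bilinear forms
$$
\Lambda'_{\rm pot}[q](f,g)=\int_Bq\,u_fu_g\,dx,\qquad
\Lambda'_{\rm con}[q](f,g)=\int_Bq\,\nabla u_f\cdot\nabla u_g\,dx .
$$
The linearized Neumann-to-Dirichlet map is
$$
N'[q](f,g)=-\int_Bq\,\nabla v_f\cdot\nabla v_g\,dx,
$$
where $v_f$ is harmonic with normal derivative $f$.

The Hilbert–Schmidt norm of $N'[q]$ is taken over the mean-zero functions in $L^2(\partial B)$. For the other two forms it is taken over $H^{1/2}(\partial B)$, modulo constants if $d=2$, with the inner product
$$
\int_B\nabla u_f\cdot\nabla u_g\,dx+\nu\int_{\partial B}fg\,dS .
$$

**Definition 2.3.** For $\alpha>\nu$, the weighted moment map is
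$$
(\mathcal M_\alpha q)_{l,m,j}:=\sqrt{s_d\,c^\alpha_{l,j}}\int_Bq(x)\,|x|^{2j}H_{l,m}(x)\,dx .
$$

By Lemma 2.2,
$$
\|\mathcal M_\alpha q\|_{\ell^2}^2=\iint k_\alpha(x,y)\,q(x)q(y)\,dx\,dy.\tag{2}
$$

**Proposition 2.4.** Each of the three linearizations determines the moments of $q$ and is determined by them. Moreover:

1. We have $c^{d/2}_{l,j}=1$. Thus $\mathcal M_{d/2}$ gives equal weight to all independent data. For $d=2$, this is the normalization of [12], up to a constant factor.
2. If $d=2$, then $\|N'[q]\|_{HS}^2=2\pi^{-2}\|\mathcal M_1q\|^2$.
3. If $d\ge3$, then $\|\Lambda'_{\rm pot}[q]\|_{HS}^2=(\nu s_d)^{-2}\|\mathcal M_{d-2}\,q\|^2$.
4. For every $d\ge2$,
$$
4d\,s_d^{-2}\|\mathcal M_dq\|^2\le\|\Lambda'_{\rm con}[q]\|_{HS}^2\le4d(d-1)\,s_d^{-2}\|\mathcal M_dq\|^2 .
$$

*Proof.* Statement 1 is immediate.

Let $d=2$ and identify $x$ with $z\in\mathbb C$. We have $\nabla z^i\cdot\nabla z^j=0$ and $\nabla z^i\cdot\nabla\bar z^j=2ij\,z^{i-1}\bar z^{j-1}$. Put $\mu_{ij}:=\int q\,z^{i-1}\bar z^{j-1}dx$ for $i,j\ge1$. In the normalized Fourier bases, the nontrivial entries of $N'[q]$ are $-\mu_{ij}/\pi$, and those of $\Lambda'_{\rm con}[q]$ are $\sqrt{ij}\,\mu_{ij}/\pi$. Each occurs twice. Summing their squared moduli produces the kernels $|1-z\bar\zeta|^{-2}=k_1$ and $|1-z\bar\zeta|^{-4}=k_2$. This proves statement 2 and the planar case of statement 4.

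Let $d\ge3$. The functions $H_{l,m}/\sqrt{l+\nu}$ are the harmonic extensions of an orthonormal basis, and (1) gives
$$
\sum_{l,m}\frac{H_{l,m}(x)H_{l,m}(y)}{l+\nu}=\frac{k_\nu(x,y)}{\nu s_d}.
$$
Since $k_\nu^2=k_{d-2}$, statement 3 follows from (2).

For harmonic $u,v$ we have $\nabla u\cdot\nabla v=\frac12\Delta(uv)$. Hence the kernel in statement 4 is $\frac14(\nu s_d)^{-2}\Delta_x\Delta_yk_{d-2}$. Now
$$
\Delta\bigl(|x|^{2j+2}H_{l,m}\bigr)=4(j+1)(l+j+\nu+1)\,|x|^{2j}H_{l,m}.
$$
So this kernel has the form (1), with $c^\alpha_{l,j}$ replaced by
$$
\frac{4(j+1)^2(l+j+\nu+1)^2}{(\nu s_d)^2}\,c^{d-2}_{l,j+1}
=\frac{4d(d-1)}{s_d^2}\cdot\frac{(j+1)(l+j+\nu+1)}{(j+\nu+1)(l+j+2\nu+1)}\;c^d_{l,j}.
$$
The last fraction lies in $[1/(d-1),1]$, which proves statement 4.

It remains to prove the first assertion. Products of two harmonic polynomials span all polynomials. This is clear for $d=2$. For $d\ge3$ it follows by comparing homogeneous parts in $k_\nu^2=k_{d-2}$, since all $c^{d-2}_{l,j}$ are positive. As $\Delta$ maps the polynomials onto themselves, the products $\nabla u\cdot\nabla v$ span them as well. ∎

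## 3 The Singular System for Interior Perturbations

Throughout this section we fix $\alpha>\nu$ and $0<a<1$, and we write $c_{l,j}:=c^\alpha_{l,j}$. We put
$$
\beta:=\alpha-\frac d2>-1,\qquad b:=a^2+a^{-2},\qquad p(t):=(a^2-t)(a^{-2}-t)=1-bt+t^2,
$$
and $w(x):=p(|x|^2)^\beta$ on $B_a$.

### 3.1 The Normal Operator

**Problem 3.1.** Find the singular system of $\mathcal M_\alpha:L^2(B_a,w^{-1}dx)\to\ell^2$.

For $\alpha=d/2$ we have $w=1$. The case $d=2$, $\alpha=1$ is the problem raised in [12].

The substitution $q=wf$ is unitary from $L^2(B_a,w\,dx)$ onto $L^2(B_a,w^{-1}dx)$. By (2), it turns the normal operator into
$$
(\mathcal Kf)(x):=\int_{B_a}k_\alpha(x,y)f(y)w(y)\,dy .
$$
The kernel is bounded and $w$ is integrable, so $\mathcal K$ is compact. It is also positive definite, because a compactly supported integrable function with vanishing moments is zero.

For a fixed degree $l$, set
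$$
\gamma:=l+\nu,\qquad\varrho(t):=t^\gamma|p(t)|^\beta,\qquad V:=(\beta+1)(\gamma+\beta+1)>0 .
$$
The space $L^2(B_a,w\,dx)$ is the orthogonal sum of the sectors of functions $f=\varphi(|x|^2)H_{l,m}(x)$. On such a sector, $\|f\|^2=\frac12\int_0^{a^2}\varphi^2\varrho\,dt$. By (1), $\mathcal K$ acts on $\varphi$ as
$$
(\mathcal K_l\varphi)(t)=\frac{s_d}2\int_0^{a^2}\kappa_l(ts)\,\varphi(s)\varrho(s)\,ds,\qquad
\kappa_l(z):=\sum_{j\ge0}c_{l,j}z^j.\tag{3}
$$
The coefficients satisfy
$$
(j+1)(j+\gamma+1)\,c_{l,j+1}=(j+\beta+1)(j+\gamma+\beta+1)\,c_{l,j},\tag{4}
$$
so that $\kappa_l(z)=c_{l,0}\,{}_2F_1(\gamma+\beta+1,\beta+1;\gamma+1;z)$.

### 3.2 The Commuting Operator

**Theorem 3.2.** The differential operator
$$
\mathcal If:=-\frac1w\,\nabla\cdot\bigl(p(|x|^2)\,w\,\nabla f\bigr)-4\alpha(\beta+1)|x|^2f\tag{5}
$$
is symmetric on $C^2(\overline{B_a})\subset L^2(B_a,w\,dx)$. For every $f\in C^2(\overline{B_a})$ we have $\mathcal I\mathcal Kf=\mathcal K\mathcal If$.

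*Proof.* 1. Expanding (5) gives
$$
\mathcal If=-p\,\Delta f-2(\beta+1)\,p'\,x\cdot\nabla f-4\alpha(\beta+1)|x|^2f,
$$
where $p$ and $p'$ are evaluated at $|x|^2$. Thus the coefficients are polynomials. Apply Green's identity on $B_r$ and let $r\uparrow a$. The boundary term contains the factor $p(r^2)^{\beta+1}$, which tends to zero. This proves the symmetry.

2. For $f=\varphi(t)H_{l,m}$ with $t=|x|^2$, we have
$$
\Delta f=4\bigl(t\varphi''+(\gamma+1)\varphi'\bigr)H_{l,m},\qquad x\cdot\nabla f=(2t\varphi'+l\varphi)H_{l,m}.
$$
Since $V=(\beta+1)(\alpha+l)$, it follows that
$$
\mathcal If=\bigl(4D_l\varphi+2(\beta+1)bl\,\varphi\bigr)H_{l,m},
$$
where
$$
D_l\varphi:=-tp\,\varphi''-\bigl((\gamma+1)p+(\beta+1)tp'\bigr)\varphi'-Vt\varphi
=-\frac1\varrho\,(tp\varrho\,\varphi')'-Vt\varphi.\tag{6}
$$
On monomials,
$$
D_lt^j=-j(j+\gamma)\,t^{j-1}+bj(j+\gamma+\beta+1)\,t^j-(j+\beta+1)(j+\gamma+\beta+1)\,t^{j+1}.\tag{7}
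$$

3. Let $h_j$ denote the common value of the two sides of (4). Applying (7) in the variable $t$ yields
$$
D_l\,\kappa_l(ts)=b\sum_jj(j+\gamma+\beta+1)\,c_{l,j}(ts)^j-(t+s)\sum_jh_j(ts)^j .
$$
This expression is symmetric in $t$ and $s$. Summing over $l$ and $m$ in (1), we obtain $\mathcal I_xk_\alpha=\mathcal I_yk_\alpha$.

4. The kernel is smooth on $\overline{B_a}\times\overline{B_a}$, so we may differentiate under the integral. Steps 3 and 1 give
$$
\mathcal I\mathcal Kf(x)=\int_{B_a}(\mathcal I_yk_\alpha)(x,y)f(y)w(y)\,dy=\mathcal K\mathcal If(x).\qquad∎
$$

In particular, $D_l$ is symmetric with respect to $\varrho\,dt$ and commutes with $\mathcal K_l$ on $C^2[0,a^2]$. The equation $D_l\varphi=\chi\varphi$ is a Heun equation with singular points $0$, $a^2$, $a^{-2}$, and $\infty$.

### 3.3 Singular Functions and Singular Values

Commutation identifies the singular functions. To obtain the singular values, we follow the differential equation across the gap $(a^2,a^{-2})$ between the support and its mirror image.

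**Definition 3.3.** For $\chi\in\mathbb R$, let $u_\chi$ be the continuous solution on $[a^2,a^{-2})$ of
$$
u_\chi(t)=1+\int_{a^2}^t\frac1{\tau|p(\tau)|\varrho(\tau)}\int_{a^2}^\tau(\chi+Vs)\,u_\chi(s)\varrho(s)\,ds\,d\tau.\tag{8}
$$
For $\chi>-Va^2$, put
$$
W_l(\chi):=\int_{a^2}^{a^{-2}}(\chi+Vs)\,u_\chi(s)\varrho(s)\,ds .
$$

The quotient $\int_{a^2}^\tau\varrho\,ds\big/\bigl(\tau|p(\tau)|\varrho(\tau)\bigr)$ is bounded near $a^2$. Hence Picard iteration converges on compact subintervals, and (8) has exactly one continuous solution. Likewise, the homogeneous version of (8) has only the zero solution.

For $\chi>-Va^2$, every term of the Picard series is nonnegative and nondecreasing in $\chi$. Therefore $W_l$ is positive, and it is strictly increasing where it is finite.

**Theorem 3.4.** For each $l$, the values $\chi$ for which $D_l\varphi=\chi\varphi$ has a nonzero solution analytic on $[0,a^2]$ form a sequence
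$$
-Va^2<\chi_{l,0}<\chi_{l,1}<\cdots .
$$
The corresponding solutions $\varphi_{l,n}$ are unique up to a factor. After normalization, the functions
$$
f_{l,m,n}(x):=\varphi_{l,n}(|x|^2)H_{l,m}(x)
$$
form an orthonormal basis of $L^2(B_a,w\,dx)$. They satisfy $\mathcal Kf_{l,m,n}=\lambda_{l,n}f_{l,m,n}$ with
$$
\lambda_{l,n}=\frac{\pi^{d/2}\,\Gamma(\beta+1)}{\Gamma(\alpha)}\cdot\frac{(a^{-2}-a^2)^{2\beta+1}}{W_l(\chi_{l,n})}.\tag{9}
$$
In particular, $\lambda_{l,0}>\lambda_{l,1}>\cdots>0$. The singular values in Problem 3.1 are $\sqrt{\lambda_{l,n}}$, and the right singular functions are $wf_{l,m,n}$.

*Proof.* 1. The operator $\mathcal K_l$ is compact and positive definite, so its eigenspaces are finite-dimensional and span a dense subspace. By (3), each eigenfunction extends holomorphically to the disk $|t|<a^{-2}$. By Theorem 3.2, $D_l$ maps each eigenspace into itself and is symmetric there. Hence there is an orthogonal basis of joint eigenfunctions.

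Let $\varphi$ be one of them, with $\mathcal K_l\varphi=\lambda\varphi$ and $D_l\varphi=\chi\varphi$. Integration by parts gives
$$
\chi\int_0^{a^2}\varphi^2\varrho\,dt=\int_0^{a^2}tp\,\varphi'^2\varrho\,dt-V\int_0^{a^2}t\varphi^2\varrho\,dt .
$$
Consequently $\chi>-Va^2$.

2. By analytic continuation, the differential equation also holds on the gap. There $p<0$, so it reads
$$
(t|p|\varrho\,\varphi')'=(\chi+Vt)\,\varrho\,\varphi .
$$
The function $t|p|\varrho\,\varphi'$ vanishes at $a^2$. Integrating twice shows that $\varphi=\varphi(a^2)\,u_\chi$ on the gap. Thus $\varphi(a^2)\ne0$, and $\chi$ determines $\varphi$ up to a factor. Integrating once gives
$$
\lim_{t\uparrow a^{-2}}t|p(t)|\varrho(t)\,\varphi'(t)=\varphi(a^2)\,W_l(\chi).\tag{10}
$$

3. We evaluate the same limit from the integral equation. If $A+B>C$, then
$$
(1-z)^{A+B-C}{}_2F_1(A,B;C;z)\to\frac{\Gamma(C)\Gamma(A+B-C)}{\Gamma(A)\Gamma(B)}\qquad(z\uparrow1),
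$$
see [5, §15.4]. We apply this to $\kappa_l'$ and use
$$
c_{l,0}=\frac{\Gamma(\gamma+\beta+1)\Gamma(d/2)}{\Gamma(\alpha)\Gamma(\gamma+1)}.
$$
It follows that $G(z):=(1-z)^{2\beta+2}\kappa_l'(z)$ is continuous on $[0,1]$, with
$$
G(1)=\frac{\Gamma(d/2)\,\Gamma(2\beta+2)}{\Gamma(\alpha)\,\Gamma(\beta+1)}.
$$

Put $t=a^{-2}-\varepsilon$. Differentiate (3) and substitute $s=a^2-\varepsilon v$, so that $1-ts=\varepsilon(a^2+tv)$. This gives
$$
\varepsilon^{\beta+1}\lambda\,\varphi'(t)=\frac{s_d}2\int_0^{a^2/\varepsilon}\frac{v^\beta}{(a^2+tv)^{2\beta+2}}\;G(ts)\,s^{\gamma+1}(a^{-2}-s)^\beta\varphi(s)\,dv .
$$
The factors after the fraction are uniformly bounded. For $t\ge1$, the fraction is at most $v^\beta(a^2+v)^{-2\beta-2}$, which is integrable because $\beta>-1$. So dominated convergence applies. Since
$$
\int_0^\infty\frac{v^\beta\,dv}{(a^2+a^{-2}v)^{2\beta+2}}=\frac{\Gamma(\beta+1)^2}{\Gamma(2\beta+2)},
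$$
we obtain
$$
\lim_{\varepsilon\downarrow0}\varepsilon^{\beta+1}\lambda\,\varphi'(t)=\frac{\pi^{d/2}\Gamma(\beta+1)}{\Gamma(\alpha)}\,a^{2\gamma+2}(a^{-2}-a^2)^\beta\varphi(a^2).
$$
On the other hand,
$$
t|p(t)|\varrho(t)\sim a^{-2\gamma-2}(a^{-2}-a^2)^{\beta+1}\varepsilon^{\beta+1}.
$$
Comparison with (10) shows that $W_l(\chi)$ is finite and proves (9).

4. By step 2, different basis functions have different values of $\chi$. By (9) and the monotonicity of $W_l$, they also have different values of $\lambda$, in the opposite order. The eigenvalues of $\mathcal K_l$ accumulate only at zero, so the values of $\chi$ can be listed increasingly.

Finally, let $\psi\ne0$ be analytic on $[0,a^2]$ with $D_l\psi=\chi\psi$. By symmetry, $\psi$ is orthogonal to every $\varphi_{l,n}$ with $\chi_{l,n}\ne\chi$. By completeness, it is a multiple of one $\varphi_{l,n}$. ∎

Formula (9) contains only positive terms. It therefore expresses very small singular values without subtracting nearly equal quantities.

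### 3.4 Computation by Tridiagonal Matrices

Let $J_l$ be the symmetric tridiagonal matrix with indices $j\ge0$ and entries
$$
(J_l)_{jj}=bj(j+\gamma+\beta+1),\qquad
(J_l)_{j-1,j}=-\sqrt{j(j+\beta)(j+\gamma)(j+\gamma+\beta)}\quad(j\ge1).
$$

**Theorem 3.5.** The eigenvalues of $J_l$ with eigenvectors in $\ell^2$ are exactly the $\chi_{l,n}$, and they are simple. The unit eigenvectors $e_{l,n}=(e_{l,n,j})_{j\ge0}$ form an orthonormal basis of $\ell^2$. With a suitable choice of signs,
$$
\varphi_{l,n}(t)=\sqrt{\frac{s_d}{\lambda_{l,n}}}\;\sum_{j\ge0}\sqrt{c_{l,j}}\;e_{l,n,j}\,t^j.\tag{11}
$$
Placed in the block $(l,m)$, the vector $e_{l,n}$ is the left singular vector belonging to $wf_{l,m,n}$. Hence every $q\in L^2(B_a,w^{-1}dx)$ is recovered by
$$
q=\sum_{l,m,n}\lambda_{l,n}^{-1/2}\Bigl(\sum_je_{l,n,j}\,(\mathcal M_\alpha q)_{l,m,j}\Bigr)\,wf_{l,m,n}.
$$

*Proof.* Define $e_{l,n}$ as the block $(l,m)$ of $\lambda_{l,n}^{-1/2}\mathcal M_\alpha(wf_{l,m,n})$. Explicitly,
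$$
e_{l,n,j}=\frac12\sqrt{\frac{s_d\,c_{l,j}}{\lambda_{l,n}}}\int_0^{a^2}t^j\varphi_{l,n}\,\varrho\,dt .
$$
All other blocks vanish. These vectors are orthonormal by Theorem 3.4, and they decay exponentially in $j$. Inserting them into (3) gives (11).

By (4) and (7), $J_l$ is the matrix of $D_l$ in the basis $\sqrt{c_{l,j}}\,t^j$. Comparing Taylor coefficients in (11) therefore yields $J_le_{l,n}=\chi_{l,n}e_{l,n}$.

Suppose that $y\in\ell^2$ is orthogonal to all $e_{l,n}$. Then the function $\sum_j\sqrt{c_{l,j}}\,y_jt^j$, which is analytic for $|t|<1$, is orthogonal to all $\varphi_{l,n}$. So it vanishes, and $y=0$. This proves completeness.

If $y\in\ell^2$ and $J_ly=\chi y$, pairing with the exponentially decaying $e_{l,n}$ gives $(\chi-\chi_{l,n})\langle y,e_{l,n}\rangle=0$. Hence there are no further eigenvectors. The reconstruction formula is the singular value expansion. ∎

## 4 Planar, Spatial, and Whole-Ball Problems

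### 4.1 Equal Weights and Planar Impedance Tomography

For $\alpha=d/2$, the perturbations carry the ordinary $L^2(B_a)$ norm, and
$$
\mathcal I=-\nabla\cdot\bigl((a^2-|x|^2)(a^{-2}-|x|^2)\nabla\bigr)-2d\,|x|^2 .
$$
Theorems 3.4 and 3.5 then solve the problem of [12] in every dimension.

For $d=2$, Proposition 2.4 shows that no reweighting of the conductivity data is involved. The map $q\mapsto N'[q]$ from $L^2(B_a)$ into the Hilbert–Schmidt operators has the right singular functions $f_{l,m,n}$ and the singular values $\pi^{-1}\sqrt{2\lambda_{l,n}}$.

For the conductivity Dirichlet-to-Neumann map, take $\alpha=d$. By Proposition 2.4 and the min–max principle, its ordered singular values on $L^2(B_a,w^{-1}dx)$ lie between the ordered numbers $2s_d^{-1}\sqrt{d\,\lambda_{l,n}}$ and $\sqrt{d-1}$ times these numbers.

### 4.2 Potentials in Three Dimensions

Let $d=3$ and $\alpha=1$, so that $\beta=-\frac12$. By Proposition 2.4, the map $q\mapsto\Lambda'_{\rm pot}[q]$ on $L^2(B_a,w^{-1}dx)$ has the singular values $\sqrt{\lambda_{l,n}}/(2\pi)$. We use Jacobi's elliptic functions with modulus $k=a^2$ and quarter periods $K$ and $K'$.

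**Corollary 4.1.** Write $r=|x|=a\operatorname{sn}u$ with $0\le u\le K$. Then $f_{l,m,n}=r^{-1}\psi(u)Y_{l,m}$, where $\psi$ runs through the eigenfunctions of
$$
-\psi''+l(l+1)\bigl(k^2\operatorname{sn}^2u+\operatorname{sn}^{-2}u\bigr)\psi=h\psi,\qquad
\psi(u)=O(u^{l+1})\ \ (u\to0),\qquad\psi'(K)=0.\tag{12}
$$
With $\Psi(v):=\psi(K+iv)$, the eigenvalue of $\mathcal K$ is $2\pi^2a\,\Psi(0)/\Psi'(K')$. For $l=0$, up to normalization of $f_{0,m,n}$,
$$
f_{0,m,n}=\frac{\sin(\mu_nu)}{r},\qquad
\lambda_{0,n}=\frac{2\pi^2a}{\mu_n\sinh(\mu_nK')},\qquad
\mu_n=\frac{(2n+1)\pi}{2K}.
$$

*Proof.* We have $p(r^2)=\operatorname{cn}^2u\operatorname{dn}^2u$. Hence $\partial:=\sqrt p\,d/dr$ equals $a^{-1}d/du$, and $\partial^2r=2r^3-br$. Inserting $f=r^{-1}\psi Y_{l,m}$ into (5) gives
$$
\mathcal If=r^{-1}\bigl(-\partial^2\psi+l(l+1)(r^2+r^{-2}-b)\psi-b\psi\bigr)Y_{l,m}.
$$
This leads to the equation in (12).

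The function $\varphi=\psi/r^{l+1}$ is analytic in $t=r^2$ at $0$ exactly for the solution of order $u^{l+1}$. Moreover, $t$ is even about $u=K$, with nonzero second derivative there. So $\varphi$ is analytic at $t=a^2$ exactly when $\psi'(K)=0$.

The gap is parametrized by $u=K+iv$ with $0<v<K'$. On it $dr/dv=a\sqrt{|p|}$, and therefore
$$
t|p|\varrho\,\varphi'(t)=\frac{r^{2l+2}}{2a}\,\frac d{dv}\,\frac{\Psi}{r^{l+1}} .
$$
At $v=K'$ we have $r=1/a$ and $dr/dv=0$. Since $\varphi(a^2)=a^{-l-1}\Psi(0)$, equation (10) gives $W_l=\Psi'(K')/(2a\Psi(0))$. Formula (9) now yields the eigenvalue. For $l=0$, the solutions of (12) are $\sin(\mu_nu)$, and $\Psi$ is a multiple of $\cosh(\mu_nv)$. ∎

The function $k^2\operatorname{sn}^2u+\operatorname{sn}^{-2}u$ has the periods $2K$ and $iK'$, and a single double pole per cell, with principal part $u^{-2}$. It is thus a Weierstrass $\wp$-function plus a constant. So (12) is Lamé's equation of integer degree $l$, whose solutions Hermite expressed through sigma functions [17, Chapter 23].

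### 4.3 Off-Center Supports

Every ball $D$ with $\overline D\subset B$ equals $T(B_a)$ for some $a$ and some Möbius self-map $T$ of $B$. Let $|T'|$ be the conformal factor. Then [1]
$$
k_\alpha(Tx,Ty)=|T'(x)|^{-\alpha}|T'(y)|^{-\alpha}k_\alpha(x,y).
$$
By (2), a perturbation $q$ on $D$ has the same data norm as $|T'|^{d-\alpha}\,q\circ T$ on $B_a$. Thus Theorem 3.4 carries over to $D$, with the transported weight.

For $\alpha=d/2$, this substitution is unitary between the unweighted $L^2$ spaces. The singular values on $L^2(D)$ then depend only on the hyperbolic radius of $D$.

### 4.4 The Whole Ball

For $a=1$, the kernel becomes that of the Berezin transform on real hyperbolic space, whose spectrum is known [2, 4]. We record the consequence because it extends the diagonalization of [12] to $d\ge3$. Let $\Delta_H$ be the Laplacian of the Poincaré metric of curvature $-1$, and put $d\mu:=(1-|x|^2)^{-d}dx$.

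**Proposition 4.2.** Let $a=1$ and $\alpha>(d-1)/2$. The unitary map $f\mapsto(1-|x|^2)^\alpha f$ from $L^2(B,w\,dx)$ onto $L^2(B,d\mu)$ transforms $\mathcal K$ into $F\bigl(\sqrt{-\Delta_H-(d-1)^2/4}\bigr)$, where
$$
F(\rho)=\frac{\pi^{d/2}\,\bigl|\Gamma\bigl(\alpha-\frac{d-1}2+i\rho\bigr)\bigr|^2}{\Gamma(\alpha)\,\Gamma(\alpha-\nu)} .
$$
For equal weights, $F(\rho)=\frac12s_d\,\pi/\cosh(\pi\rho)$ in every dimension.

*Proof.* The transformed kernel is
$$
(1-|x|^2)^\alpha(1-|y|^2)^\alpha k_\alpha(x,y)=\cosh^{-2\alpha}\bigl(\tfrac12\operatorname{dist}_H(x,y)\bigr).
$$
A nonnegative radial kernel whose spherical transform is finite at $\rho=0$ defines a bounded operator. The Helgason Fourier transform turns this operator into multiplication by the spherical transform [9].

Put $\zeta:=(d-1)/2+i\rho$. The spherical function is the mean of the $\zeta$-th power of the Poisson kernel $(1-|y|^2)/|y-\xi|^2$ over $\xi\in\partial B$. By (1), it equals $(1-t)^\zeta\,{}_2F_1(\zeta,\zeta-\nu;\nu+1;t)$ with $t=|y|^2$. Hence
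$$
F(\rho)=\frac{s_d}2\int_0^1t^\nu(1-t)^{\alpha-\bar\zeta-1}\,{}_2F_1(\zeta,\zeta-\nu;\nu+1;t)\,dt .
$$
Termwise integration is justified because $\operatorname{Re}(\alpha-\zeta)>0$. It gives
$$
F(\rho)=\frac{\pi^{d/2}\,\Gamma(\alpha-\bar\zeta)}{\Gamma(\nu+1+\alpha-\bar\zeta)}\;{}_2F_1(\zeta,\zeta-\nu;\nu+1+\alpha-\bar\zeta;1).
$$
Gauss's summation formula completes the proof. ∎

## 5 Conclusions

### 5.1 Summary

For perturbations supported in an interior ball, the linearized Calderón problem has an explicit singular system in every dimension. For each degree $l$, one diagonalizes the tridiagonal matrix $J_l$. Its eigenvectors are the left singular vectors and, through (11), give the Taylor coefficients of the right singular functions. Its eigenvalues give the singular values through (9), in the reverse order.

### 5.2 Outlook

The commutation uses the weight $w$ attached to the data norm. This weight is trivial for equally weighted data, and hence for planar Neumann-to-Dirichlet conductivity data. It is nontrivial for three-dimensional potentials in the Hilbert–Schmidt norm.

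For conductivities in $d\ge3$, our singular system is exact for the moment norms, including equal weights. For the Hilbert–Schmidt norm, it determines the singular values only up to the factor $\sqrt{d-1}$.

A second compact variant mentioned in [12], the frequency-weighted Neumann-to-Dirichlet problem for potentials, is not covered by our family and remains open. We also have not treated anisotropic perturbations.

## References

1. L. V. Ahlfors, *Möbius Transformations in Several Dimensions*, University of Minnesota, 1981.
2. F. A. Berezin, General concept of quantization, *Comm. Math. Phys.* 40 (1975), 153–174.
3. A. P. Calderón, On an inverse boundary value problem, in *Seminar on Numerical Analysis and its Applications to Continuum Physics*, Rio de Janeiro, 1980, 65–73.
4. G. van Dijk and S. C. Hille, Canonical representations related to hyperbolic spaces, *J. Funct. Anal.* 147 (1997), 109–139.
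5. *NIST Digital Library of Mathematical Functions*, dlmf.nist.gov.
6. H. Garde and N. Hyvönen, Linearized Calderón problem: reconstruction and Lipschitz stability for infinite-dimensional spaces of unbounded perturbations, *SIAM J. Math. Anal.* 56 (2024).
7. H. Garde and M. Hirvensalo, Linearized Calderón problem: reconstruction of unbounded perturbations in three dimensions, *SIAM J. Appl. Math.* 85 (2025).
8. F. A. Grünbaum, A remark on Hilbert's matrix, *Linear Algebra Appl.* 43 (1982), 119–124.
9. S. Helgason, *Groups and Geometric Analysis*, Academic Press, 1984; and *Geometric Analysis on Symmetric Spaces*, American Mathematical Society, 1994.
10. A. Katsevich, Singular value decomposition for the truncated Hilbert transform, *Inverse Problems* 26 (2010), 115011.
11. A. Katsevich and A. Tovbis, Diagonalization of the finite Hilbert transform on two adjacent intervals, *J. Fourier Anal. Appl.* 22 (2016), 1356–1380.
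12. W. R. B. Lionheart, Explicit diagonalization of the linearized Calderón problem on the disk: multiplicity normalization and exponential spectral attenuation, arXiv:2609.23740 (2026).
13. W. R. B. Lionheart, M. Pidcock, and C. Sebu, At last, an explicit singular value decomposition for electrical impedance tomography, arXiv:2610.35217 (2026).
14. D. Slepian and H. O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, *Bell System Tech. J.* 40 (1961), 43–63.
15. F. Štampach and P. Šťovíček, New explicitly diagonalizable Hankel matrices related to the Stieltjes–Carlitz polynomials, *Integral Equations Operator Theory* 93 (2021).
16. H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations II, *Arch. Rational Mech. Anal.* 17 (1964), 215–229.
17. E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
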